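# Solving Substring Equations in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kociumaka, Nogler and Wellnitz (SODA 2025) construct a compressed universal solution of $b$ substring equations on a string of length $n$ in $O(b^2\log^7 n)$ time. They ask whether $\tilde O(b)$ time is possible. We give a deterministic $O(b\log b\log^2 n)$-time algorithm. The number of distinct letters in the solution can be found in $O(b\log^2 b\log n)$ time and $O(b)$ words of space. As consequences, we obtain near-linear algorithms for converting a bidirectional macro scheme to a grammar or to LZ77, for word equations with prescribed lengths, and for the orbit-counting problem of Agol, Hass and Thurston. The method's basic step resembles the winding technique that Bille, Ettienne, Gagie, Gørtz and Prezza used to decompress LZ77 in small space.

## 1. Introduction

A *substring equation* on an unknown string $S[0..n)$ has the form
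$$S[x..x+\ell)=S[y..y+\ell).$$
We also allow *reflections*, in which one side is read backwards. A list of $b$ equations generates an equivalence relation on the positions, and we call its equivalence classes simply *classes*. A string is a *universal solution* if two positions hold the same letter exactly when they lie in the same class. Every solution is a letter-by-letter image of a universal one.

Both $n$ and the number of classes can be exponential in the input size, so the output must be compressed. As in [11], we use an *extended straight-line program* (xSLP). This is an acyclic grammar with one rule $A\to BC$ per nonterminal, whose terminals stand for pairwise disjoint blocks $u,u+1,\dots,v$ of integer letters. If the input has reflections, a block may also occur reversed.

### Previous results

- Time polynomial in $b$ and $\log n$ goes back to Plandowski and Rytter [14], for word equations with given lengths, and to Agol, Hass and Thurston [1], for counting classes. The latter algorithm is a standard tool in computational topology.
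- Gawrychowski, Kociumaka, Radoszewski, Rytter and Waleń [8] compute an uncompressed universal solution in $O(n+b)$ time.
- The best known bound in the compressed setting is due to Kociumaka, Nogler and Wellnitz [11]. They build an xSLP of size $O(b\log^4 n)$ in $O(b^2\log^7 n)$ time.

The authors of [11] ask whether their task can be done in $\tilde O(b)$ time, where $\tilde O$ hides factors polylogarithmic in $n$. They add that they find it challenging even to decide, in $b^{2-\Omega(1)}+n^{1-\Omega(1)}$ time, whether there is more than one class.

Near-linear algorithms were known for special systems: LZ77 parses [4, 16], quadratic word equations with given lengths [15], and single-cycle interval exchanges [19]. See also [5] for normal curves. In these cases either all references point one way, or each position is directly tied to at most two others.

### New result

We use a RAM with unit-cost arithmetic on words large enough to hold a position or a pointer. We write $\log x$ for $\max(1,\log_2x)$. The input equations are assumed distinct, so $\log b=O(\log n)$. All algorithms are deterministic.

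**Theorem 1.** Let $b$ equations on $[0,n)$ be given, reflections allowed.

**(a)** The number of classes can be computed in $O(b\log^2 b\log n)$ time and $O(b)$ words.

**(b)** Let nonempty intervals $I_1,\dots,I_q\subseteq[0,n)$ also be given, and put $k=b+q$. In $O(k\log^2k\log n)$ time and $O(k)$ words one can compute at most $k$ equations on the concatenation $Q=I_1\cdots I_q$ with the following property. Two positions of $Q$ are equivalent under them exactly when the corresponding positions of $[0,n)$ are equivalent. Each side of each output equation lies within one $I_i$.

**(c)** An xSLP for a universal solution, of size $O(b\log b\log^2n)$ and height $O(\log n)$, can be built in $O(b\log b\log^2 n)$ time.

Part (c) answers the question of [11] and also improves their size bound. Part (a) settles their decision problem. Section 7 gives further consequences.

### The idea and related techniques

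Bille et al. [3], building on the *winding* of Farach and Thorup [6], discard an LZ77-compressed text phrase by phrase. Before a phrase goes, all intervals of interest inside it move together to its source, so the number of intervals never grows. From a parse with $z$ phrases they thereby obtain a parse with $O(z)$ phrases of the *contexts* around the phrase borders. Theorem 1(b) is the analogue of that result for arbitrary systems.

A general system has no phrases and no direction in which to wind. We let the equations be both the phrases and the intervals being moved. Suppose that every equation touching some piece of the string leads out of that piece. Sorting these equations gives an LZ77-like parse of the piece. An equation covered by an earlier one moves to that one's source. An equation that sticks out supplies the next phrase, and only its context to the left of the new border moves. The piece disappears, and no equation becomes two.

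An equation with both sides in the same piece is treated differently. Either it is detached onto a new piece of at most half the length, or it expresses a period, and then we wind around a circle. None of these steps increases the cycle rank of the graph of pieces and equations. This keeps the system of size $O(b)$ at all $O(\log n)$ length scales.

Several ingredients have precedents. Moving one equation through another is the transfer of Makanin [13] and the transmission of [1]. Lemma 3 uses the trimming and periodic merger of [1]. Controlling size by a non-increasing complexity is familiar from the Rips machine [2]. The harmonic-sum bound on vertex elimination resembles that of approximate Gaussian elimination [12].

## 2. Systems

All intervals are intervals of integers. A *system* consists of finitely many disjoint nonempty *segments* and a finite list of *equations*.

- A segment $X$ is a copy of $[0,|X|)$.
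- An equation is a bijection $f:A\to A'$ between nonempty intervals, each lying in one segment. It is a translation $x\mapsto x+c$ or a reflection $x\mapsto c-x$.

The intervals $A,A'$ are the *sides* of $f$, and $|A|$ is its *width*. We do not distinguish $f$ from $f^{-1}$. The classes are the connected components of the graph on positions with edges $\{x,f(x)\}$.

The *segment graph* is the multigraph with a vertex for each segment and an edge for each equation. A *loop* is an equation with both sides in one segment. The *degree* of a segment is the number of sides in it.

If the segment graph has $m$ edges, $v$ vertices and $c$ components, its *rank* is $m-v+c\ge0$. We use four standard facts:

- Deleting an edge never increases the rank.
- Adding an edge increases the rank by at most one.
- Deleting a loop decreases the rank by exactly one.
- Subdividing an edge preserves the rank.

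Each segment stores its length and a doubly linked list of its sides. An equation takes $O(1)$ words, and can be restricted, inverted or composed in $O(1)$ time.

## 3. Winding a simple segment

Call a segment $X$ *simple* in either of two cases.

- It has no loop. In this case put $p=|X|$.
- It has exactly one loop, namely the translation $[0,|X|-p)\to[p,|X|)$ for some $1\le p<|X|$.

**Lemma 2 (winding).** Let $X$ be simple. Let its non-loop equations be $f_j:B_j\to B'_j$ for $j=1,\dots,d$, where $B_j\subseteq X$ and $B'_j$ lies in a segment $Y_j\ne X$. In $O(1+d\log d)$ time we can delete $X$ and its equations, and add new equations, so that the following hold.

1. Equivalence among the remaining positions is unchanged.
2. Each index $j$ yields at most one new equation. It joins a subinterval of $B'_j$ to a subinterval of some $B'_{\pi(j)}$.
3. If $X$ has no loop, the pairs $\{j,\pi(j)\}$ that yield equations form a forest on $\{1,\dots,d\}$, with no loops or parallel edges. The equation of $j$ then identifies $f_j(x)$ with $f_{\pi(j)}(x)$ for all $x\in B_j\cap B_{\pi(j)}$.
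4. The rank does not increase.
5. We obtain a partition of $[0,p)\subseteq X$ into at most $2d+2$ intervals, called *phrases*, each either *copied* or *fresh*. A copied phrase comes with a translation or reflection into a remaining segment that maps each position to an equivalent one. The fresh positions are a set of representatives for the classes contained entirely in $X$.

*Proof.* If $d=0$, delete $X$ and declare $[0,p)$ fresh. Assume from now on that $d\ge1$.

**Construction.** A *lift* is a pair $(j,t)$ with $t\in\mathbb Z$. We regard it as the interval $I=B_j+tp\subseteq\mathbb Z$, equipped with the map $f_I(x)=f_j(x-tp)$. Order the lifts by left endpoint, breaking ties by $j$. Shifting by $p$ preserves this order.

For a lift $I$, let $P(I)$ be the lift with the largest right endpoint among those preceding $I$, taking the earliest in case of a tie. It exists because the preceding lifts form a nonempty set, their right endpoints are bounded above, and at most $d$ lifts share a right endpoint. Clearly $P(I+p)=P(I)+p$.

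For each $j$, take any lift $I$ of index $j$, and let $\pi(j)$ be the index of $P(I)$. If $I\cap P(I)\ne\emptyset$, add the equation
$$f_I(x)\longmapsto f_{P(I)}(x),\qquad x\in I\cap P(I). \tag{$*$}$$
By shift invariance, neither $\pi(j)$ nor this equation depends on the lift chosen. This gives claim 2.

**Claim 1.** For $x\in[0,p)$, let $C_x$ be the set of positions of $X$ congruent to $x$ modulo $p$. These sets are the components of $X$ under its loop, or singletons if there is no loop. The neighbours of $C_x$ outside $X$ form the set
$$N_x=\{f_I(x): I\text{ is a lift containing }x\}.$$
Every pair identified by $(*)$ lies within one set $N_x$, so it was equivalent before.

Conversely, suppose that $x\in I$ and that some earlier lift $K$ also contains $x$. Then $P(I)$ starts no later than $I$ and ends no earlier than $K$. Hence $x\in P(I)$, and $(*)$ identifies $f_I(x)$ with $f_{P(I)}(x)$. Only finitely many lifts contain $x$, so repeating this step reaches the first of them. Thus the new equations connect all of $N_x$. Every passage of an old path through $C_x$ can therefore be replaced by a path that uses new equations.

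**Claim 3.** Let $F$ be the multigraph on $\{1,\dots,d\}$ with an edge $\{j,\pi(j)\}$ for each $j$ that yields an equation.

If $X$ has no loop, then $p=|X|$, so lifts with different values of $t$ are disjoint. Hence, if $B_j$ meets $P(B_j)$, then $P(B_j)$ is the unshifted side $B_{\pi(j)}$, which precedes $B_j$. Every vertex of $F$ contributes at most one edge, and that edge leads to a strictly earlier vertex. So $F$ is a forest, and $(*)$ has the stated form.

**Claim 4.** We first show that $F$ always has at most one cycle. Call a lift a *record* if its right endpoint exceeds those of all earlier lifts. Then $P(I)$ is the last record before $I$. Being a record depends only on the index of the lift, and the records, listed in order, run periodically through the record indices. Hence $\pi$ permutes the record indices in a single cycle and maps every other index to a record index. The multigraph with all $d$ edges $\{j,\pi(j)\}$ is thus connected and has exactly one cycle. It contains $F$.

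Consequently $F$ becomes a forest $F_0$ after deleting at most one edge. By claim 3, no deletion is needed when $X$ has no loop. Extend $F_0$ to a tree $T$ on $\{1,\dots,d\}$.

Now transform the segment graph in three steps.

- Delete the loop of $X$, if there is one. This lowers the rank by one.
- Replace $X$ and its $d$ edges by the $d-1$ edges $Y_iY_j$ with $ij\in T$. The numbers of vertices and edges each drop by one, and the number of components is unchanged. So the rank is unchanged.
- Delete the edges coming from $T\setminus F_0$, and add the edge coming from $F\setminus F_0$, if there is one. This raises the rank by at most one, and only if $X$ had a loop.

The result is the new segment graph, which proves claim 4.

**Claim 5.** Cut $[0,p)$ at the left endpoints of lifts. This gives at most $d+1$ pieces. For a piece $[a,a')$, let $R$ be a lift with the largest right endpoint among those starting at or before $a$. A position of the piece lies in some lift if and only if it lies in $R$.

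Make $[a,a')\cap R$ a copied phrase with map $f_R$, and make the rest of the piece a fresh phrase. Omit empty phrases. Then $x$ is fresh exactly when $N_x=\emptyset$, that is, exactly when $C_x$ is a whole class. No other class is contained in $X$.

**Time.** For each $j$, compute the lift that starts in $[0,p)$, and sort these $d$ lifts. Then scan the $2d$ lifts that start in $[-p,p)$, maintaining the earliest one with the largest right endpoint so far. A lift starting before $-p$ can be ignored, since its shift by $p$ ends later and still starts before $0$. The scan finds all the required lifts $P(I)$ and $R$. ∎

## 4. Dissolving an arbitrary segment

Call a loop at $X$ *wide* if its width exceeds $|X|/2$, and *narrow* otherwise.

We use the theorem of Fine and Wilf [7] in the following form. On an interval of at least $p+p'$ integers, congruence modulo $p$ and congruence modulo $p'$ together generate congruence modulo $\gcd(p,p')$.

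**Lemma 3 (normalizing).** The loops at $X$ can be replaced by at most as many loops that generate the same equivalence relation on $X$, such that at most one is wide. The wide loop, if present, is a translation by some $p>0$. The time is $O(1+\deg X)$, plus $O(\log|X|)$ for each of a number of *merges*. Every merge lowers the rank by one.

*Proof.* First delete all loops that are identity maps. If $|X|=1$, no loop remains.

Consider a wide reflection $x\mapsto c-x$. Its sides overlap, so their union $J$ is an interval symmetric about $c/2$. The loop identifies exactly the pairs $\{x,c-x\}$ with $x\in J$. Replace it by the reflection of the first $\lfloor|J|/2\rfloor$ positions of $J$ onto the last $\lfloor|J|/2\rfloor$. This loop is narrow and generates the same relation.

Consider a wide translation of width $w$. After inverting it if necessary, its shift $p$ is positive, and $p\le|X|-w<w$. So the union $Z$ of its sides is an interval of length $w+p$, and the loop generates congruence modulo $p$ on $Z$.

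Two such loops, with data $(Z,p)$ and $(Z',p')$, satisfy
$$|Z\cap Z'|\ \ge\ |Z|+|Z'|-|X|\ >\ p+p'.$$
Let $g=\gcd(p,p')$. By Fine and Wilf, positions of $Z\cap Z'$ that are congruent modulo $g$ are equivalent. Every position of $Z\cup Z'$ is equivalent to one in $Z\cap Z'$, and both loops preserve residues modulo $g$. So together they generate exactly congruence modulo $g$ on $Z\cup Z'$.

*Merge* the two loops into the single translation by $g$ on $Z\cup Z'$. Its width is $|Z\cup Z'|-g\ge w$, so it is wide. Euclid's algorithm finds $g$ in $O(\log|X|)$ time. Repeat until at most one wide loop is left. ∎

To *subdivide* a loop $f:A\to A'$, create a new segment $Y$ of length $|A|$. Replace $f$ by the translation $g:A\to Y$ and the equation $g\circ f^{-1}:A'\to Y$. Equivalence among the old positions is unchanged, every new position is equivalent to an old one, and the rank is unchanged.

To **dissolve** a segment $X$:

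1. Normalize its loops.
2. Subdivide every loop. If there is a wide loop, call its new segment $W$.
3. Wind $X$, which now has no loop.
4. Wind $W$, if it exists.

**Lemma 4.** Step 4 is legal: $W$ is simple at that point. Every new segment that survives the dissolution has length at most $|X|/2$. If $X$ has degree $d$, the dissolution produces $O(1+d)$ phrases and takes $O(1+d\log d)$ time, apart from merges.

*Proof.* Let the wide loop be $[a,a+w)\to[a+p,a+p+w)$, where $0<p<w$. After step 2, exactly two equations touch $W$:
$$f_1(x)=x-a\ \text{ on }[a,a+w),\qquad f_2(x)=x-a-p\ \text{ on }[a+p,a+p+w).$$
By Lemma 2(3), a loop at $W$ created in step 3 can come only from the forest edge $\{1,2\}$. So there is at most one such loop. If it exists, it identifies $x-a-p$ with $x-a$ for $x\in[a+p,a+w)$. This is the translation $[0,w-p)\to[p,w)$, and $|W|=w$. Hence $W$ is simple.

The other new segments come from narrow loops, so their lengths are at most $|X|/2$.

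Steps 1 and 2 do not increase the degree of $X$. Step 3 therefore creates at most $d$ equations, and every equation at $W$ in step 4 is one of them. The bounds follow from Lemmas 2 and 3. ∎

## 5. The algorithm

Start with one segment $[0,n)$ that carries the $b$ input equations as loops. For Theorem 1(b), add a *protected* segment $Q$ and $q$ equations that identify its consecutive parts with $I_1,\dots,I_q$. This does not change equivalence on $[0,n)$. For parts (a) and (c), take $q=0$ and no protected segment.

In both cases there are $k=b+q$ equations, so the rank is at most $k$. No operation increases it.

> For $h=\lceil\log_2n\rceil,\dots,1,0$, perform the following round.
>
> **Prune.** While some unprotected segment has no loop and has degree at most 2, wind it.
>
> **Halve.** Call an unprotected segment *long* if its length exceeds $2^{h-1}$. While a long segment exists, dissolve one whose current degree is smallest among the long segments.

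At the start of round $h$, every unprotected segment has length at most $2^h$. This holds initially. If it holds for round $h$, then by Lemma 4 each dissolution removes one long segment and leaves no new one. So the round terminates, and the claim holds for round $h-1$. In round 0 every unprotected segment is long, so none remains at the end.

**Lemma 5.** After pruning there are at most $3k$ equations and at most $2k$ unprotected segments.

*Proof.* Consider a component of the segment graph with $m$ edges, $u$ unprotected vertices and rank $\rho$.

Suppose that it has an unprotected vertex of degree at most 2. Since that vertex was not pruned, it carries one loop and nothing else. Then $m=u=\rho=1$.

Otherwise $3u\le2m$. The component has at most $u+1$ vertices, so $m\le\rho+u\le\rho+2m/3$.

In both cases $m\le3\rho$ and $u\le2\rho$. The ranks of the components sum to at most $k$. ∎

**Lemma 6.** At all times there are at most $10k$ equations and at most $9k+1$ segments.

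*Proof.* Only subdivisions increase either number, and each adds one equation and one segment. By Lemma 5, it suffices to show that one halving stage performs at most $7k$ subdivisions.

The stage performs at most $2k$ dissolutions, so it subdivides at most $2k$ wide loops.

Call a segment *active* if it is long or is the temporary segment $W$ of the current dissolution. Let $\mu$ be the number of equations with both sides in active segments. At the start of the stage $\mu\le3k$. The operations affect $\mu$ as follows.

- Normalizing does not increase $\mu$.
- Subdividing a wide loop increases $\mu$ by one.
- Subdividing a narrow loop decreases $\mu$ by one, because the new segment is not active.
- Winding an active segment does not increase $\mu$. Indeed, by Lemma 2(2), each new equation belongs to its own index $j$ and has a side in $Y_j$. If it counts towards $\mu$, then $Y_j$ is active, so the deleted equation $f_j$ also counted.

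Since $\mu\ge0$, at most $3k+2k$ narrow loops are subdivided. ∎

**Lemma 7.** The algorithm takes $O(k\log^2k\log n)$ time and produces $O(k\log k\log n)$ phrases. If the phrases are not stored, it uses $O(k)$ words.

*Proof.* The space bound follows from Lemma 6. Consider one round.

Pruning winds $O(k)$ segments of degree at most 2. With a worklist, this takes $O(k)$ time and produces $O(k)$ phrases.

During halving, the degrees sum to at most $20k$. When $t$ long segments remain, the chosen one therefore has degree at most $20k/t$. Each dissolution decreases $t$ by one, and initially $t\le2k$. So the degrees of the dissolved segments sum to at most
$$\sum_{t=1}^{2k}\frac{20k}{t}=O(k\log k).$$

Keep the long segments in a heap keyed by degree. Dissolving a segment of degree $d$ causes $O(1+d)$ heap operations. By Lemma 4, the round produces $O(k\log k)$ phrases and takes $O(k\log^2k)$ time, apart from merges.

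There are $O(\log n)$ rounds. Each merge lowers the rank, so there are at most $k$ merges in the entire run. They cost $O(k\log n)$ in total. ∎

**Proof of Theorem 1(a).** Normalizing and subdividing preserve the number of classes. By Lemma 2(1) and 2(5), winding reduces it by the total length of the fresh phrases produced. The final system is empty. So the answer is the total length of all fresh phrases, which we accumulate in a counter. ∎

**Proof of Theorem 1(b).** Every operation preserves equivalence among the positions of $Q$. At the end only $Q$ remains, so all equations are loops. Their number equals the rank, which is at most $k$. By Lemma 2(2), every side ever placed in $Q$ is contained in one of its $q$ initial sides. ∎

## 6. Building the grammar

We now prove Theorem 1(c). Run the algorithm with $q=0$ and store its $z=O(b\log b\log n)$ phrases.

**The solution.** Give each fresh phrase its own range of consecutive integers as letters. There are at most $n$ letters in total, one per class.

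Every segment is wound exactly once, and its copied phrases refer to segments that are wound later. We can therefore label the segments in reverse order of winding. To label $X$, fill $[0,p)$ phrase by phrase, and then extend the result with period $p$ to length $|X|$.

We claim that at every moment of the run, the labels of the segments then present form a universal solution of the system at that moment. Argue backwards in time. The claim is vacuous at the end. Undoing a winding preserves it, by Lemma 2(1) and 2(5). Undoing a subdivision or a normalization preserves it, because these operations do not change equivalence among the old positions. In particular, the labelling of $[0,n)$ is a universal solution of the input.

**Its representation.** We use Rytter's AVL grammars [16]. In every rule the heights of the two children differ by at most one, so a symbol with $L$ leaves has height $O(\log L)$. The following operations add rules and leave existing symbols unchanged.

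- Symbols of heights $h$ and $h'$ can be concatenated using $O(1+|h-h'|)$ time and new rules.
- A symbol for any consecutive sequence of leaves of a symbol of height $h$ can be created using $O(1+h)$ time and new rules.

Our leaves are ranges of consecutive integers, and every symbol stores the length of its expansion. A substring may begin or end inside a leaf. Extracting it then needs at most two new leaves, which are again ranges, and two more concatenations. If there are reflections, we create every symbol together with its mirror image, which doubles the cost.

Build a symbol for each segment in the order above. A fresh phrase is one new leaf. A copied phrase is a substring of an existing symbol or of its mirror image. Concatenating the phrases gives $[0,p)$. For the periodic extension, square this string $\lceil\log_2(|X|/p)\rceil$ times, at cost $O(1)$ each, and take the prefix of length $|X|$.

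All strings involved have length at most $2n$, and every segment has at least one phrase. The construction therefore takes $O(z\log n)$ time and rules. It creates $O(z)$ leaves and has height $O(\log n)$.

**Making the leaves disjoint.** Sort the endpoints of all leaf ranges and cut the alphabet there. This gives $O(z)$ disjoint blocks, which become the terminals. Build a balanced binary grammar over the blocks in increasing order, and its mirror image if needed.

Each former leaf is a concatenation of $O(\log n)$ symbols of this grammar. Replacing the leaves adds $O(z\log n)$ rules and $O(\log n)$ to the height.

The size is $O(z\log n)=O(b\log b\log^2n)$. Since $\log b=O(\log n)$, the same bound covers the time, including that of Lemma 7. ∎

## 7. Consequences

### Letter constraints and word equations

Systems that also contain constraints $S[x]=c$ are studied as a compression format in [17].

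**Corollary 8.** Given $b$ equations and letter constraints in total, over an alphabet of at least two letters, we can decide whether a solution exists and whether it is unique. This takes $O(b\log^2b\log n)$ time and $O(b)$ words. If the solution is unique, any $b$ requested letters of it can be reported within the same bounds.

*Proof.* Apply Theorem 1(b) to the constrained and requested positions, as intervals of length one. The output equations have width one, so a graph search partitions these positions by class.

A solution exists exactly when no class receives two different letters. It is then unique exactly when every class is constrained, which we check against the count from Theorem 1(a). A requested position takes the letter of its class. ∎

**Corollary 9.** Let $U=V$ be a word equation with $s$ symbols. Let the length of every variable be given in binary, so that both sides expand to length $N$. Whether a solution with these lengths exists can be decided in $O(s\log^2s\log N)$ time and $O(s)$ words.

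*Proof.* Discard variables of length zero. Lay out the expansions of $U$ and $V$ on $[0,2N)$. Equate the two halves, equate consecutive occurrences of each variable, and constrain the positions of the constants. Apply Corollary 8. ∎

Up to logarithmic factors, this extends the result of Robson and Diekert [15] from quadratic word equations to all word equations.

### Bidirectional macro schemes

A *bidirectional macro scheme* [18] partitions a text into $b$ phrases. Each phrase is an explicit letter or a copy of a substring located anywhere in the text. The scheme is *valid* if following references from any position reaches an explicit letter.

**Corollary 10.** Consider schemes with at most $b$ phrases for texts of length $n$.

1. Validity of a scheme, and equality of the texts of two valid schemes, can be decided in $O(b\log^2b\log n)$ time and $O(b)$ words.
2. A valid scheme can be converted to an ordinary straight-line program of height $O(\log n)$ in $O(b\log b\log^2n)$ time.
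3. The greedy LZ77 parse of its text, and a structure answering suffix-array queries in polylogarithmic time, can be built in $\tilde O(b)$ time.

*Proof.* (1) Turn each copy phrase into an equation. Every position has at most one outgoing reference. So each class contains either exactly one explicit position and no reference cycle, or a reference cycle and no explicit position. The scheme is therefore valid exactly when the number of classes equals the number of explicit phrases.

To compare two texts, place their schemes side by side, equate the two halves, and apply Corollary 8.

(2) Apply Theorem 1(c). There are at most $b$ letters, so all blocks can be expanded into balanced trees of single letters using $O(b)$ rules. Find the letter at each explicit position by descending the grammar, and rename it to the prescribed letter.

(3) A grammar of size $g$ gives, in $O(g)$ time, a parse with $O(g)$ phrases whose references all point left [16]. Kempa and Kociumaka convert such a parse with $f$ phrases to greedy LZ77 in $O(f\log^4n)$ time [9, Proposition 2.3]. From LZ77, they build in $O(\delta\log^7n)$ time a structure that answers suffix-array queries in $O(\log^{4+\varepsilon}n)$ time [9, Theorem 1.1]. Here $\delta$ is the substring complexity of the text, and $\delta=O(b)$ [10]. ∎

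### Orbit counting

The *pairings* of Agol, Hass and Thurston [1] are exactly our equations, and their *orbits* are our classes.

**Corollary 11.** The orbits of $k$ pairings on $N$ points can be counted with $O(k\log^2k\log N)$ arithmetic operations.

Suppose that the points also carry integer weights, constant on each of $s$ intervals that partition them. Then the total weights of all orbits can be listed, as pairs of a weight and a multiplicity, with $O(k\log k\log^2N+s\log N)$ operations.

*Proof.* The first claim is Theorem 1(a).

For the second, build the xSLP of Theorem 1(c), whose letters are the orbits. Each weighted interval is a concatenation of $O(\log N)$ symbols and at most two partial blocks. Add its weight to each of these symbols, counting repetitions. Then pass the weights from parents to children in topological order.

Each block now has a weight that applies to all its letters. The partial blocks contribute at most $2s$ further weighted ranges of letters. Sort the endpoints of all these ranges and take prefix sums. This partitions the letters into ranges of equal total weight. ∎

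A normal surface that meets the edges of a triangulation with $t$ tetrahedra in $N$ points gives at most $12t$ pairings, whose orbits are the components of the surface [1]. Its components can thus be counted with $O(t\log^2t\log N)$ arithmetic operations.

## References

1. I. Agol, J. Hass, W. Thurston. The computational complexity of knot genus and spanning area. *Trans. Amer. Math. Soc.* 358, 2006. arXiv:math/0205057.
2. M. Bestvina, M. Feighn. Stable actions of groups on real trees. *Invent. Math.* 121, 1995.
3. P. Bille, M. B. Ettienne, T. Gagie, I. L. Gørtz, N. Prezza. Decompressing Lempel-Ziv compressed text. arXiv:1802.10347.
4. M. Charikar, E. Lehman, D. Liu, R. Panigrahy, M. Prabhakaran, A. Sahai, A. Shelat. The smallest grammar problem. *IEEE Trans. Inf. Theory* 51, 2005.
5. J. Erickson, A. Nayyeri. Tracing compressed curves in triangulated surfaces. *Discrete Comput. Geom.* 49, 2013.
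6. M. Farach, M. Thorup. String matching in Lempel-Ziv compressed strings. *Algorithmica* 20, 1998.
7. N. J. Fine, H. S. Wilf. Uniqueness theorems for periodic functions. *Proc. Amer. Math. Soc.* 16, 1965.
8. P. Gawrychowski, T. Kociumaka, J. Radoszewski, W. Rytter, T. Waleń. Universal reconstruction of a string. *Theoret. Comput. Sci.* 812, 2020.
9. D. Kempa, T. Kociumaka. Collapsing the hierarchy of compressed data structures: suffix arrays in optimal compressed space. FOCS 2023. arXiv:2308.03635.
10. T. Kociumaka, G. Navarro, N. Prezza. Toward a definitive compressibility measure for repetitive sequences. *IEEE Trans. Inf. Theory* 69, 2023.
11. T. Kociumaka, J. Nogler, P. Wellnitz. Near-optimal-time quantum algorithms for approximate pattern matching. SODA 2025. arXiv:2410.06808. See "Open Questions" in the introduction, and Section 4.3.
12. R. Kyng, S. Sachdeva. Approximate Gaussian elimination for Laplacians: fast, sparse, and simple. FOCS 2016.
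13. G. S. Makanin. The problem of solvability of equations in a free semigroup. *Mat. Sbornik* 103, 1977.
14. W. Plandowski, W. Rytter. Application of Lempel-Ziv encodings to the solution of word equations. ICALP 1998.
15. J. M. Robson, V. Diekert. On quadratic word equations. STACS 1999.
16. W. Rytter. Application of Lempel-Ziv factorization to the approximation of grammar-based compression. *Theoret. Comput. Sci.* 302, 2003.
17. H. Shibata, H. Bannai. String representation based on substring equation systems. arXiv:2604.04377, 2026.
18. J. A. Storer, T. G. Szymanski. Data compression via textual substitution. *J. ACM* 29, 1982.
19. *Monotone enumeration of minimal unique substrings in compressed space.* arXiv:2612.07135, 2026.
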